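# The spectral Ricci band width estimate from the divergence theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $g$ be a smooth metric on $M=[-1,1]\times T^2$. The *width* of $M$ is the distance between the two boundary components $\partial_\pm M=\{\pm1\}\times T^2$. Let $r(x)$ be the least eigenvalue of the Ricci tensor at $x$. Throughout, $\Lambda>0$, and $u$ is a smooth positive function on the interior of $M$ with

$$-\gamma\Delta u+2ru\ \ge\ \Lambda u. \tag{1}$$

We give a short proof of the main theorem of Chai and Sun [CS1, Theorem 1.1]. Their assumption that $u=0$ on $\partial M$ is not needed.

**Theorem 1.** *If (1) holds with $0\le\gamma<4$, then*
$$\operatorname{width}(M)\le \frac{2\pi}{\sqrt{\Lambda(4-\gamma)}}.$$

**Previous work.** Band width estimates go back to Gromov [G]. Zhu [Z] proved the case $\gamma=0$ with $\mu$-bubbles. Hirsch, Kazaras, Khuri and Zhang [HKKZ1] reproved it with spacetime harmonic functions.

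For $\gamma>0$, the only proof I know is that of [CS1], which is extended in [CS2] with the same method and constant. It needs the existence and regularity of minimizing warped $\mu$-bubbles, which come from geometric measure theory. It then computes and rearranges their weighted second variation.

For spectral *scalar* curvature there are level set proofs [HKKZ2, CCP]. They start from the integral inequality of [HKK] for functions of limited regularity and combine it with a refined Kato inequality.

**What is new.** Our proof of Theorem 1 computes the divergence of one vector field, completes two squares, and integrates. It uses no geometric measure theory and no variation formula. It also needs neither the inequality of [HKK], nor a refined Kato inequality, nor any estimate on the size of a critical set. The whole proof, including the construction of the auxiliary function, is Section 2.

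The use of Gauss–Bonnet on level sets is due to Stern [S]. Equation (4) below is a smoothed form of the spacetime harmonic equation of [HKK]. The idea of testing a spectral hypothesis against $|\nabla f|^{1/2}$ appears in [HKKZ2].

Sections 3 and 4 are by-products, and Theorem 1 does not depend on them. Chai and Sun remark that no band attains their bound when $2<\gamma<4$. Changing two coefficients in our proof gives the optimal bound in that range.

**Theorem 2.** *If (1) holds with $2\le\gamma\le4$, then $\operatorname{width}(M)\le\pi\sqrt{\gamma/\Lambda}$. Flat bands attain this bound.*

For $2<\gamma<4$ this is strictly stronger than Theorem 1, and it appears to be new. At $\gamma=4$ it agrees with the spectral Bonnet–Myers bound of Shen and Ye [SY].

Section 4 deduces the rigidity theorem [CS1, Theorem 1.2] from the same computation. The scalar curvature theorems of [CS1] are not treated here.

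**Tools.** We use Sard's theorem for smooth functions, the coarea formula, Gauss–Bonnet, and the following textbook facts [GT].

* For $F\in L^4(M)$, the problem $\Delta f=F$, $f|_{\partial_\pm M}=\pm1$ has a unique solution in $W^{2,4}$, and $\|f\|_{W^{2,4}}\le C(1+\|F\|_{L^4})$. We also use Schauder regularity, the strong maximum principle and Hopf's lemma.
* A continuous compact map $\mathcal T$ of a Banach space into itself has a fixed point if the solutions of $f=\lambda\mathcal Tf$, $0\le\lambda\le1$, form a bounded set [GT, Theorem 11.3].

## 2. Proof of Theorem 1

Put
$$a=1-\frac\gamma4,\qquad \ell=\frac{\pi}{2\sqrt{a\Lambda}},\qquad \kappa(t)=-\sqrt{\Lambda/a}\,\tan\big(\sqrt{a\Lambda}\,t\big)\quad(|t|<\ell),$$
so that $\kappa'=-\Lambda-a\kappa^2$. With $w=\log u$, hypothesis (1) reads
$$2r-\gamma\Delta w\ge\Lambda+\gamma|\nabla w|^2 .$$

Suppose that the width exceeds $2\ell$. After removing thin collars, we may assume that $w$ is smooth up to $\partial M$. By truncating and mollifying the distance from $\partial_-M$, we obtain a smooth $\rho:M\to[-\ell,\ell]$ with $|\nabla\rho|\le1$ and $\rho=\pm\ell$ on $\partial_\pm M$.

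For $0<\tau<1$, the function $k=\kappa(\tau\rho)$ satisfies $|\nabla k|\le\tau(\Lambda+ak^2)$. Hence
$$\Lambda+ak^2-|\nabla k|\ \ge\ (1-\tau)\Lambda>0. \tag{2}$$
As $\tau\to1$, we have $\pm k\to-\infty$ on $\partial_\pm M$. We can therefore fix $\tau$ so that
$$\pm k\le H_{\partial M}+\gamma\,\partial_nw\quad\text{on }\partial_\pm M, \tag{3}$$
where $n$ is the outer unit normal and $H_{\partial M}=\operatorname{div}_{\partial M}n$.

### Step 1. An auxiliary function

For every $\varepsilon>0$ there is a smooth solution of
$$\Delta f=\frac{2ak\,|\nabla f|^2}{\sqrt{|\nabla f|^2+\varepsilon^2}},\qquad f=\pm1\ \text{ on }\partial_\pm M. \tag{4}$$

Indeed, for $v\in C^1(M)$ let $\mathcal Tv$ solve the linear problem obtained by putting $v$ in the right-hand side. The map $\mathcal T$ is continuous and compact on $C^1(M)$, since $W^{2,4}$ embeds compactly in $C^1$. A solution of $f=\lambda\mathcal Tf$ is smooth by Schauder regularity. It solves an equation $\Delta f=\langle B,\nabla f\rangle$ with $|B|\le2a|k|$, so it obeys the maximum principle, and $|f|\le1$. By interpolation,
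$$\|f\|_{W^{2,4}}\le C(1+\|\nabla f\|_{L^4})\le\tfrac12\|f\|_{W^{2,4}}+C'.$$
Thus $\mathcal T$ has a fixed point $f$.

We need three properties of $f$.

**(a)** By Hopf's lemma, $\nabla f=\pm|\nabla f|\,n\ne0$ on $\partial_\pm M$.

**(b)** Every regular level set has Euler characteristic at most $0$. It is closed and orientable, so we need only exclude spherical components. Since $\pi_2(M)=0$, such a sphere would be null-homologous and would bound a compact region in the interior. By the maximum principle $f$ would be constant on that region, contradicting regularity.

**(c)** We have $\int_M|\nabla f|\ge c_0>0$ with $c_0$ independent of $\varepsilon$, because $f$ goes from $-1$ to $1$ along every segment $[-1,1]\times\{x\}$.

### Step 2. A pointwise inequality

Let $s=|\nabla f|$ and $\theta=s/\sqrt{s^2+\varepsilon^2}$. Then $s(1-\theta)^2\le s(1-\theta)\le\varepsilon$. On the open set $U=\{s>0\}$ put
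$$\nu=\nabla f/s,\qquad p=\nabla\log s,\qquad h=\Delta f/s=2ak\theta .$$
Write $p_\nu=\langle p,\nu\rangle$ and $k_\nu=\langle\nabla k,\nu\rangle$. Let $A$, $H=\operatorname{div}\nu$ and $K$ be the shape operator, mean curvature and Gauss curvature of the level sets. Let $e_1,e_2$ be an orthonormal frame tangent to them.

Since $\nabla_\nu\nabla f=\nabla s$, we have $\nabla_\nu\nu=p-p_\nu\nu$. Also $H=h-p_\nu$. Therefore
$$W:=\nabla_\nu\nu-H\nu=p-h\nu .$$
Commuting derivatives gives $\operatorname{div}(\nabla_\nu\nu)=|A|^2+\nu(H)+\operatorname{Ric}(\nu,\nu)$. Together with the Gauss equation, this yields the classical identity
$$\operatorname{div}W=\operatorname{Ric}(\nu,\nu)+|A|^2-H^2=\operatorname{Ric}(e_1,e_1)+\operatorname{Ric}(e_2,e_2)-2K. \tag{5}$$
In particular, $\operatorname{div}W\ge2r-2K$.

Now consider the vector field
$$Z=s\,(W-\gamma\nabla w)+k\nabla f .$$
Using (1), (5) and then $h=2ak\theta$, we find
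$$\begin{aligned}
s^{-1}\operatorname{div}Z&=\operatorname{div}W-\gamma\Delta w+\langle p,\,p-h\nu-\gamma\nabla w\rangle+kh+k_\nu\\
&\ge-2K+\Lambda+\gamma\big|\nabla w-\tfrac12p\big|^2+a|p|^2-hp_\nu+kh+k_\nu\\
&=-2K+D-ak^2(1-\theta)^2,
\end{aligned} \tag{6}$$
where
$$D=\Lambda+ak^2+k_\nu+\gamma\big|\nabla w-\tfrac12p\big|^2+a\,|p-\theta k\nu|^2 .$$

### Step 3. Integration

We claim that $\operatorname{div}Z$ is integrable on $U$ and that
$$\int_U\operatorname{div}Z\le\int_{\partial M}\langle Z,n\rangle\le0 . \tag{7}$$
By (a), $\langle Z,n\rangle=s(\pm k-H_{\partial M}-\gamma\partial_nw)$ on $\partial_\pm M$. So the second inequality follows from (3).

For the first, write $Z=\nabla s+Y$, where $Y=(1-2a\theta)k\nabla f-\gamma s\nabla w$. The field $Y$ is Lipschitz on $M$ and vanishes off $U$, so $\int_U\operatorname{div}Y=\int_{\partial M}\langle Y,n\rangle$.

To treat $\nabla s$, put $s_\delta=\sqrt{s^2+\delta}$. Then
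$$s_\delta\Delta s_\delta=\langle\Delta\nabla f,\nabla f\rangle+|\nabla^2f|^2-|\nabla s_\delta|^2\ge-s_\delta\,|\Delta\nabla f| ,$$
so $\Delta s_\delta$ is bounded below uniformly in $\delta$. Moreover $\Delta s_\delta\ge0$ off $U$, where $s_\delta$ attains its minimum. By Fatou's lemma, $\Delta s$ is integrable on $U$ and
$$\int_U\Delta s\le\liminf_{\delta\to0}\int_M\Delta s_\delta=\int_{\partial M}\partial_ns .$$
This proves (7).

Integrate (6) over a regular level set, on which $\int K\le0$ by (b) and Gauss–Bonnet. Then integrate over the regular values. Sard's theorem, the coarea formula, (7) and $s(1-\theta)^2\le\varepsilon$ give
$$\int_U sD\ \le\ \varepsilon a\int_Mk^2. \tag{8}$$
By (2) and (c), the left side is at least $(1-\tau)\Lambda c_0>0$. Since $k$, $\tau$ and $c_0$ do not depend on $\varepsilon$, this is a contradiction for small $\varepsilon$. ∎

## 3. The optimal constant for every $\gamma$

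*Proof of Theorem 2.* Repeat Section 2 with
$$a=1/\gamma,\qquad Z=s\big(\tfrac\gamma2W-\gamma\nabla w\big)+k\nabla f,$$
and with $\frac\gamma2H_{\partial M}$ in place of $H_{\partial M}$ in (3).

Since $|A|^2\ge H^2/2$, identity (5) gives both $\operatorname{div}W\ge r-H^2/2$ and $\operatorname{div}W\ge2r-2K$. Adding these with the nonnegative weights $\gamma-2$ and $(4-\gamma)/2$ yields
$$\tfrac\gamma2\operatorname{div}W\ge2r-(4-\gamma)K-\tfrac{\gamma-2}2H^2 .$$
We also have $|p|^2-2hp_\nu=|W|^2-h^2\ge H^2-h^2$, and $\frac\gamma4\ge\frac{\gamma-2}2$. Computing as in (6) and dropping the square $\gamma|\nabla w-\frac12p|^2$, we get
$$\begin{aligned}
s^{-1}\operatorname{div}Z+(4-\gamma)K&\ge\Lambda-\tfrac{\gamma-2}2H^2+\tfrac\gamma4\big(|p|^2-2hp_\nu\big)+kh+k_\nu\\
&\ge\Lambda-\tfrac\gamma4h^2+kh+k_\nu\\
&=\Lambda+ak^2+k_\nu-ak^2(1-\theta)^2 .
\end{aligned}$$
Step 3 now applies with $D=\Lambda+ak^2+k_\nu$. It shows that the width is at most $2\ell=\pi\sqrt{\gamma/\Lambda}$. The flat band $[-\ell,\ell]\times T^2$ with $u=\cos(\sqrt{\Lambda/\gamma}\,t)$ attains this bound. ∎

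For $0\le\gamma\le2$, Theorem 1 is already sharp, as the following model from [CS1] shows. Return to $a=1-\gamma/4$, and define $H(t)$ and $w(t)$ by
$$H=(1-\tfrac\gamma2)\kappa,\qquad w'=\tfrac12\kappa. \tag{9}$$
Then
$$-H'-H^2-\gamma\big(w''+Hw'+w'^2\big)=-\kappa'-a\kappa^2=\Lambda. \tag{10}$$
On $(-\ell,\ell)\times T^2$ take the metric $dt^2+\phi^2g_{\rm flat}$ with $2\phi'/\phi=H$. Its Ricci eigenvalues are $-\frac12(H'+H^2)$, twice, and $-H'-\frac12H^2$. Since $H'\le0$, we have $2r=-H'-H^2$. By (10), $u=e^w$ satisfies (1). Compact sub-bands have width arbitrarily close to $2\ell$.

For $\gamma>4$ there is no width bound. On the hyperbolic cusp $dt^2+e^{2t}g_{\rm flat}$, the function $u=e^{-t}$ satisfies (1) with $\Lambda=\gamma-4$.

## 4. Rigidity

Keeping the two squares in (8) gives [CS1, Theorem 1.2]. Let $a,\ell,\kappa$ be as in Section 2. Put $c(t)=\cos(\sqrt{a\Lambda}\,t)$ and $m=\frac{2-\gamma}{4-\gamma}$.

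**Theorem 3.** *Let $0<\gamma\le2$. Suppose that (1) holds for a metric $g$ on $(-\ell,\ell)\times T^2$ whose first coordinate $t$ satisfies $|\nabla t|\le1$. Then $g$ is isometric to $dt^2+\phi_+^2dx^2+\phi_-^2dy^2$, where $x,y$ are linear coordinates on a flat torus (not necessarily rectangular) and*
$$\phi_\pm=c^m\exp\Big(\pm\beta\int_0^tc^{-2m}\Big)$$
*for a constant $\beta$ with $4\beta^2\le(1-\frac\gamma2)\Lambda$.*

*Proof.* Let $N=\{|t|\le\ell/2\}$, and for large $j$ let $M_j=\{|t|\le\ell-1/j\}$. Fix a smooth nondecreasing function $\eta$ with $\eta(t)=\pm1$ for $\pm t\ge\ell/2$. On $M_j$ take $k=\kappa(t+\sigma\eta(t))$, with $\sigma\in(0,1/j)$ so close to $1/j$ that (3) holds.

We have $k'=-(\Lambda+ak^2)(1+\sigma\eta')\le-\Lambda$ and $1-\langle\nabla t,\nu\rangle\ge\frac12|\nu-\nabla t|^2$. Hence
$$\Lambda+ak^2+k_\nu\ge\tfrac\Lambda2|\nu-\nabla t|^2-\tfrac Cj\mathbf 1_N,$$
with $C$ independent of $j$. The proof of (8) did not use (2). With $v=\sqrt s/u$, it therefore gives
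$$\int_U\Big(\gamma u^2|\nabla v|^2+a\big|2\nabla\sqrt s-\theta k\sqrt s\,\nu\big|^2+\tfrac\Lambda2s|\nu-\nabla t|^2\Big)\le\frac Cj\int_Ns+C_j\varepsilon. \tag{11}$$

*Passing to the limit.* The function $v$ lies in $H^1(M_j)$, being the limit of $(v-\delta)_+$ as $\delta\to0$. Poincaré's inequality and (11) give $\int_{M_j}s\le C_j'(\int_Ns+\varepsilon)$. So, by (c), $\int_Ns$ stays bounded away from zero as $\varepsilon\to0$ with $j$ fixed.

Multiplying $f$ and $\varepsilon$ by the same positive constant preserves (11) and the differential equation in (4). We may therefore arrange that $\int_Ns=\int_Nu^2$ and $(1+C_j)\varepsilon\le1/j$. The right side of (11) then tends to $0$ as $j\to\infty$.

The first term of (11) and Poincaré's inequality give $v\to1$, and thus $\sqrt s\to u$, in $H^1_{\rm loc}$. The third term gives $\sqrt s\,\nu\to u\nabla t$ in $L^2_{\rm loc}$, so $|\nabla t|=1$. Also $k\to\kappa$ locally uniformly, and $(1-\theta)\sqrt s\le\sqrt\varepsilon\to0$. The second term of (11) and the weak form of (4) now give
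$$2\nabla u=\kappa u\nabla t,\qquad\operatorname{div}(u^2\nabla t)=2a\kappa u^2 .$$
So $w$ and the mean curvature $H=\Delta t$ of the level tori of $t$ satisfy (9). Flowing along $\nabla t$, we may write $g=dt^2+g_t$.

*Identifying the metric.* Apply (5) to these tori, for which $W=-H\nabla t$. By (10) and (1),
$$\operatorname{Ric}(e_1,e_1)+\operatorname{Ric}(e_2,e_2)-2K=-H'-H^2=\Lambda+\gamma\,\Delta u/u\le2r .$$
Thus $K\ge0$, and Gauss–Bonnet forces $K=0$. It follows that $2r=-H'-H^2$, and that every vector tangent to the tori is a Ricci eigenvector with eigenvalue $r$.

By the Codazzi equation, the trace-free part $A^\circ$ of $A$ is divergence free. On the flat torus $\{t=0\}$ its components therefore satisfy the Cauchy–Riemann equations and are constant. Choose orthonormal linear coordinates in which $A^\circ=\operatorname{diag}(\beta,-\beta)$ there.

In dimension three, $R(\cdot,\nu)\nu$ has the same trace-free part as the tangential Ricci tensor, which here is zero. The Riccati equation $\partial_tA=-A^2-R(\cdot,\nu)\nu$ therefore gives $\partial_tA^\circ=-HA^\circ$. Since $H=2m\,c'/c$, we obtain
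$$A=m\,\frac{c'}{c}\,I+c^{-2m}\operatorname{diag}(\beta,-\beta).$$
Integrating $\partial_tg_t=2g_t(A\,\cdot,\cdot)$ gives the stated metric. Finally, $\operatorname{Ric}(\nu,\nu)=-H'-|A|^2\ge r$ at $t=0$ is the stated bound on $\beta$. ∎
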